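# From quantum dimers to webs over any coefficient ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraser, Lam and Le showed over $\mathbb C$ that the $r$-fold dimer model realizes a duality between $\mathrm{SL}_r$-webs and functions on the Grassmannian, compatibly with positroid varieties. We construct the quantum deformation they asked for and prove their theorems over every commutative ring, for every invertible value of $q^{1/2}$. It follows that quantum positroid ideals are completely prime for every field and every $q\ne0$, which was known for transcendental $q$. We also disprove the positivity conjecture of Fraser, Lam and Le, even up to sign, for every $r\ge3$.

## 1. Introduction

### 1.1. Previous results

Fraser, Lam and Le [FLL] attach to a planar bipartite network $N$ a weighted sum $\mathrm{Web}_r(N)$ of $\mathrm{SL}_r$-webs. Over $\mathbb C$ they prove three things:

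- $\mathrm{Web}_r(N)$ depends only on the boundary measurements of $N$ (Theorem 4.4).
- The resulting immanant map is an isomorphism (Theorem 4.8).
- The webs inside one graph span the dual of the corresponding graded piece of the coordinate ring of its positroid variety (Theorems 7.3 and 7.4).

In view of the quantum skew Howe duality of [CKM], they ask for a quantum deformation of their dimer model.

A twisted version of $\mathrm{Web}_r$ at $q=1$ appears in [B+]. Douglas, Kenyon, Ovenhouse, Panitch and Tata [D+] define a quantum $r$-dimer model and prove a Kasteleyn theorem for it. Their graphs have no boundary, and their model is undeformed at $r=1$. Quantum path matrices of planar networks are studied in [Cas, CS, DK].

Launois, Lenagan and Nolan [LLN] proved that quantum positroid ideals are completely prime when $q$ is transcendental over the prime field. Under that hypothesis they deduced that the torus-invariant primes of the quantum Grassmannian are generated by quantum Plücker coordinates. Quantum Richardson varieties, a special case, were shown to be domains in [RZ]. For quantum matrices, Casteels [Cas] weakened transcendence to "$q$ is not a root of unity".

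### 1.2. Definitions

Fix $1\le k<n$. Put $A=\mathbb Z[v^{\pm1}]$ and $q=v^2$, and let $R$ be any commutative $A$-algebra. Order $P=\binom{[n]}k$ componentwise, so that $I\le J$ if and only if $|I\cap[m,n]|\le|J\cap[m,n]|$ for all $m$. A tuple $(T_1,\dots,T_r)\in P^r$ is *standard* if $T_1\le\dots\le T_r$.

**Graphs.** A *graph* $G$ is a finite bipartite graph embedded in the closed upper half-plane. It meets the real axis in black boundary vertices $1,\dots,n$, numbered from left to right, each of degree at most one.

An *$r$-web* of $G$ (an $r$-weblike subgraph in [FLL]) is a function $W$ from the edges to $\mathbb Z_{\ge0}$ with sum $r$ at each interior vertex. A *matching* $\pi$ is a $1$-web, and $\partial\pi$ is the set of boundary vertices it covers. We assume that $G$ has a matching and that $|\partial\pi|=k$; this number is the same for all $\pi$. Put $M(G)=\{\partial\pi\}\subseteq P$. By König's edge-colouring theorem, every $r$-web is a sum of $r$ matchings.

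**Quantum dimers.** Given matchings $\pi,\pi'$, orient the edges of $\pi\setminus\pi'$ from black to white and those of $\pi'\setminus\pi$ from white to black. This gives disjoint directed cycles and directed arcs between boundary vertices. Set
$$\omega(\pi,\pi')=2(\#\text{clockwise cycles}-\#\text{counterclockwise cycles})+\#\text{rightward arcs}-\#\text{leftward arcs}.$$
By Lemma 1 below, $\omega$ extends biadditively to webs. Let $\mathcal T_R(G)$ be the $R$-algebra with basis $x^W$, indexed by the $r$-webs for all $r\ge0$, and product
$$x^Wx^{W'}=v^{\omega(W,W')}x^{W+W'}.$$
Put $\Delta_I=\sum_{\partial\pi=I}x^\pi$.

A *quantum network* $N$ is a graph $G$ with an $R$-algebra homomorphism $\mathrm{wt}:\mathcal T_R(G)\to\mathcal A$, where $\mathcal A$ need not be commutative. Its *boundary measurements* are $\Delta_I(N)=\mathrm{wt}(\Delta_I)$. At $v=1$, ordinary edge weights $w_e$ give $\mathrm{wt}(x^W)=\prod_e w_e^{W(e)}$.

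**Invariants.** Let $\Lambda$ be the free $A$-module with basis $z_C$, $C\subseteq[r]$. It is the sum of the quantum exterior powers for $U_q(\mathfrak{sl}_r)$. The generator $E_a$ replaces $a+1$ by $a$ in $C$, and $F_a$ replaces $a$ by $a+1$; each gives $0$ when this is impossible. Also $K_az_C=q^{[a\in C]-[a+1\in C]}z_C$. On tensor products we use
$$E\mapsto E\otimes K+1\otimes E,\qquad F\mapsto F\otimes1+K^{-1}\otimes F.$$
Write $E^{(p)},F^{(p)}$ for divided powers. For a tuple $\mathbf I=(I_1,\dots,I_r)$ of subsets of $[n]$, put $z_{\mathbf I}=z_{C_1}\otimes\dots\otimes z_{C_n}$, where $C_j=\{a:j\in I_a\}$, and
$$\operatorname{sgn}\mathbf I=(-1)^{\#\{(i,j,a,b)\,:\ i<j,\ a>b,\ i\in I_a,\ j\in I_b\}}.$$

An *invariant* with values in an $A$-module $Q$ is an $A$-linear map $\varphi:\Lambda^{\otimes n}\to Q$ that vanishes on $z_{\mathbf I}$ for $\mathbf I\notin P^r$ and on the images of all $E_a^{(p)},F_a^{(p)}$ with $p\ge1$. Its *coefficients* are $\varphi[\mathbf I]=\operatorname{sgn}(\mathbf I)\varphi(z_{\mathbf I})$.

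Let $V_R=V_R^r$ be the module of $R$-valued invariants. It is the sum of the modules $\operatorname{Hom}_{U_q(\mathfrak{sl}_r)}(\bigotimes_j\bigwedge_q^{\lambda_j}R^r,R)$ with $\sum\lambda_j=kr$, for the divided-power form of the quantum group. For $S\subseteq P$ put
$$V_R(S)=\{\varphi\in V_R:\ \varphi[\mathbf I]=0\text{ unless }\mathbf I\in S^r\}.$$

An $r$-web $W$ defines a functional $\mathbf W$ by the state sum
$$\mathbf W[\mathbf I]=\sum_{\substack{\pi_1+\dots+\pi_r=W\\ \partial\pi_a=I_a}}v^{\sum_{a<b}\omega(\pi_a,\pi_b)}.\tag{1}$$
At $v=1$ this is exactly the invariant $\mathbf W$ of [FLL]. For a quantum network, set $\mathrm{Web}_r(N)=\sum_W\mathrm{wt}(x^W)\otimes\mathbf W$.

**The quantum Grassmannian.** The algebra of $k\times n$ quantum matrices over $A$ has generators $y_{ij}$. For $i<l$ and $j<m$ the relations are
$$y_{ij}y_{im}=qy_{im}y_{ij},\quad y_{ij}y_{lj}=qy_{lj}y_{ij},\quad y_{im}y_{lj}=y_{lj}y_{im},\quad [y_{ij},y_{lm}]=(q-q^{-1})y_{im}y_{lj}.$$
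It is free over $A$. Let $\mathcal O_A$ be the subalgebra generated by the minors $D_I=\sum_{\sigma}(-q)^{\ell(\sigma)}y_{1,i_{\sigma(1)}}\cdots y_{k,i_{\sigma(k)}}$, $I\in P$, each placed in degree one. Put $\mathcal O_R=R\otimes_A\mathcal O_A$ and $D_{\mathbf I}=D_{I_1}\cdots D_{I_r}$. Let $\mathcal J_S$ be the two-sided ideal generated by the $D_I$ with $I\notin S$.

### 1.3. New results

**Theorem A.** *Let $R$ be any commutative ring with a unit $v$. Let $G$ be any graph, $M=M(G)$, and $r\ge1$.*

1. *Every $\mathbf W$ lies in $V_R$. The modules $V_R$ and $\mathcal O_{R,r}$ are free, and $\langle\varphi,D_{\mathbf I}\rangle=\varphi[\mathbf I]$ defines a perfect pairing between them.*
2. *The assignment $D_I\mapsto\Delta_I$ defines an algebra homomorphism $\beta_G:\mathcal O_R\to\mathcal T_R(G)$, and*
$$\beta_G(f)=\sum_W\langle\mathbf W,f\rangle\,x^W\qquad(f\in\mathcal O_{R,r}).\tag{2}$$
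*Thus $\langle\mathrm{Web}_r(N),f\rangle=\mathrm{wt}(\beta_G(f))$. Quantum networks with the same boundary measurements have the same $\mathrm{Web}_r$.*
3. *The invariants of the $r$-webs of $G$ span $V_R(M)$ over $R$. This module is a free direct summand of $V_R$, of rank independent of $R$ and $v$. It is perfectly paired with $(\mathcal O_R/\mathcal J_M)_r$, and $\ker\beta_G=\mathcal J_M$.*

The isomorphism $V_R^*\to\mathcal O_{R,r}$ given by the pairing is the quantum immanant map. All maps respect the multidegree $\lambda$. The case $R=\mathbb C$, $v=1$ recovers the four theorems of [FLL] listed above.

The abstract duality in part 1 is a form of skew Howe duality. To my knowledge its dimer realization is new, and so is part 3, even for $R=\mathbb Z$ and $v=1$. Part 3 does not follow by deformation from $q=1$, because the rank of a set of webs could drop at special values of $q$ or in positive characteristic.

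**Theorem B.** *Let $\mathbb K$ be any field and $q\in\mathbb K^\times$ arbitrary. For every positroid $M$, the ideal $\mathcal J_M$ of the quantum Grassmannian is completely prime and is generated by a polynormal sequence of quantum Plücker coordinates. The quotient has the Hilbert function of the complex positroid variety. If $q$ is not a root of unity, these ideals and the irrelevant ideal are all the $(\mathbb K^\times)^n$-invariant primes.*

Here *polynormal* means that each term is normal modulo the preceding ones. Theorem B removes the transcendence hypothesis from the main theorem of [LLN].

Conjecture 5.6 of [FLL] asserts that each $\mathbf W$, viewed at $v=1$ as a function of vectors in $\mathbb C^r$, is nonnegative on the cone over $\mathrm{Gr}(r,n)_{\ge0}$.

**Theorem C.** *For every $r\ge3$ there is an $r$-web with $n=2r$ and $\lambda=(1,\dots,1)$ whose invariant takes both signs on $r\times2r$ matrices with positive maximal minors.*

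So no change of sign convention repairs the conjecture.

### 1.4. Results used

**(F1)** At $v=1$, over any field, the standard monomials $D_T$ form a basis of $\mathcal O$. If $S$ is a down-set of $P$, then $\mathcal J_S$ is the radical ideal of a union of Schubert varieties [BV, Chapters 4–5].

**(F2)** For $|J|=k-1$ and $|L|=k+1$, put $d_j=\#\{i\in J:i>j\}+\#\{i\in L:i<j\}$. The quantum Plücker relation
$$\sum_{j\in L\setminus J}(-q)^{d_j}D_{J\cup j}D_{L\setminus j}=0$$
holds. Over any field and for any $q\ne0$, the standard monomials form a basis of the algebra generated by the maximal quantum minors [KLR, §2].

**(F3)** For $p\in\mathrm{Gr}(k,n)(\mathbb C)$ let $M(p)$ be its matroid. A *positroid* is the matroid of a totally nonnegative point, and its *cell* is the set of totally nonnegative points with that matroid. We use the following [Pos, §§16–17; Oh; FLL, Theorem 2.4].

- (a) For any $p$, the set $\mathrm{env}(p)$ of $I\in P$ satisfying $|I\cap X|\le\max_{J\in M(p)}|J\cap X|$ for all cyclic intervals $X$ is a positroid. It equals $M(p)$ when $p$ is totally nonnegative.
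- (b) The positroids are exactly the sets $M(G)$. The boundary measurements of the positive edge weightings of $G$ fill the cell of $M(G)$.
- (c) If $M'\subseteq M$ are positroids, the cell of $M'$ lies in the closure of the cell of $M$.

**(F4)** Over $\overline{\mathbb F}_\ell$, for any prime $\ell$, there is a Frobenius splitting of $\mathrm{Gr}(k,n)$ that compatibly splits all positroid varieties, including all cyclic rotations of Schubert varieties [KLS, §5]. A splitting extends to the homogeneous coordinate ring, compatibly with the ideals of compatibly split subvarieties. Sums and intersections of compatibly split ideals are compatibly split, hence radical [BK, §§1.1–1.2].

**(F5)** Take a finite-dimensional simple $U_q(\mathfrak{gl}_n)$-module over $\mathbb Q(v)$ with highest weight vector $\eta$. The $A$-lattice generated from $\eta$ by divided powers of the lowering operators has the canonical basis $B$ as an $A$-basis [Lus, 14.4.11]. This is a based module. It remains one on restriction to a standard Levi subalgebra, since the axioms concern one simple root at a time [Lus, 27.1.2–27.1.4]. Hence, for each Levi-dominant weight $\nu$, the sum of the Levi-isotypic components with highest weight $\ge\nu$ is spanned by a subset of $B$ [Lus, 27.1.8].

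## 2. The quantum dimer model

The form $\omega$ is a homogeneous version of the form of Goncharov and Kenyon [GK]. Formula (3) below turns (1) into a local state sum of the kind introduced in [MOY]. For closed webs, such sums were encoded by $q$-commuting variables in [GV].

**Lemma 1.** *The function $\omega$ extends to a biadditive, skew-symmetric, integer-valued function on webs.*

*Proof.* Draw the edges smoothly, with distinct tangent rays at each vertex and with boundary edges perpendicular to the axis. Measure angles clockwise, in half-turns.

Let $t_e$ be the total turning of the edge $e$, traversed from black to white. For distinct edges $e,e'$ at an interior vertex $u$, let $\tau_u(e,e')\in(-1,1)$ be the turning of a path entering along $e$ and leaving along $e'$. Put $\tau_u(e,e)=0$, so that $\tau_u$ is skew-symmetric. Let $\sigma_u=1$ for white $u$ and $\sigma_u=-1$ for black $u$. For an $r$-web $W$ and an $r'$-web $W'$ define
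$$\omega(W,W')=\sum_et_e\bigl(r'W(e)-rW'(e)\bigr)+\sum_u\sigma_u\sum_{e,e'\ni u}\tau_u(e,e')W(e)W'(e').\tag{3}$$
This is biadditive and skew-symmetric.

For two matchings, (3) is the total turning of the directed cycles and arcs. By the theorem of turning tangents, a clockwise cycle contributes $2$. Closing a rightward arc along the axis adds two right angles and makes a clockwise cycle, so the arc contributes $1$. Reversal changes these signs. Thus (3) extends the original definition. It is integer-valued because webs are sums of matchings. ∎

Hence $\mathcal T_R(G)$ is associative. It is a domain when $R$ is, as one sees from leading terms for a lexicographic order on webs. Expanding a product gives
$$\Delta_{I_1}\cdots\Delta_{I_r}=\sum_W\mathbf W[\mathbf I]\,x^W.\tag{4}$$

Fix $a<r$. An *$a$-block* is the span of the $z_{\mathbf I}$ with prescribed $I_b$ for $b\ne a,a+1$ and prescribed multiset union of $I_a$ and $I_{a+1}$. Record $\mathbf I$ by a word on the positions $I_a\triangle I_{a+1}$, with letter $1$ on $I_a$ and letter $2$ on $I_{a+1}$. Under $E_a,F_a,K_a$ the block becomes a tensor power of the two-dimensional module. The weight of a word is its number of 1s minus its number of 2s. Within a block,
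$$\operatorname{sgn}\mathbf I=\text{constant}\cdot(-1)^{\#\{(i,j)\in I_{a+1}\times I_a\,:\ i<j\}}.\tag{5}$$

**Proposition 2.** *Each $\mathbf W$ is an invariant.*

*Proof.* Fix $a$, and group the terms of (1), for all $\mathbf I$, according to the matchings $\pi_b$ with $b\ne a,a+1$. In one group the $2$-web $\pi_a+\pi_{a+1}$ is fixed, so all the tuples lie in one $a$-block.

This $2$-web consists of doubled edges, $c$ cycles, and noncrossing arcs that pair the positions of the block. Each arc has even length, since both ends are black. The decompositions into $(\pi_a,\pi_{a+1})$ therefore correspond to the orientations of the cycles and arcs. By biadditivity, the exponent in (1) is $\omega(\pi_a,\pi_{a+1})$ plus a constant of the group.

Reversing a cycle does not change $\mathbf I$. Reversing an arc with ends $i<j$ changes the exponent in (5) by
$$\pm\bigl(1+|I_a\cap(i,j)|+|I_{a+1}\cap(i,j)|\bigr).$$
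This is odd, because the positions of the block between $i$ and $j$ are paired with one another. So the group contributes to $\mathbf W$ a unit times the following functional on words $w$:
$$(q+q^{-1})^c\prod_{\text{arcs }i<j}\gamma(w_iw_j),\qquad \gamma(12)=v,\quad\gamma(21)=-v^{-1},\quad\gamma(11)=\gamma(22)=0.$$
The functional $\gamma$ kills $E(22)=F(11)=q^{-1}(12)+(21)$, so it is a homomorphism to the trivial module. Since the arcs do not cross, the product is a composite of homomorphisms $1\otimes\gamma\otimes1$. It therefore kills the images of all $E_a^{(p)}$ and $F_a^{(p)}$. ∎

## 3. The pairing

**Lemma 3.** *Let $Q$ be a torsion-free $A$-module, and let $\varphi:\Lambda^{\otimes n}\to Q$ be supported on $P^r$. The following are equivalent:*

- *$\varphi$ is an invariant.*
- *$\varphi\circ E_a=0$ for all $a$.*
- *In every pair of adjacent slots, for all $J,L$ as in (F2),*
$$\sum_{j\in L\setminus J}(-q)^{d_j}\,\varphi[\dots,J\cup j,\ L\setminus j,\dots]=0.\tag{6}$$

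*Proof.* We have
$$E_az_{(\dots,J,L,\dots)}=\sum_{j\in L\setminus J}q^{\#\{i\in J:i>j\}-\#\{i\in L:i>j\}}\,z_{(\dots,J\cup j,L\setminus j,\dots)}.$$
The exponent is $d_j-k$. By (5), the sign of the $j$th tuple is a constant times $(-1)^{d_j}$. So (6) says that $\varphi\circ E_a=0$.

Suppose this holds. Extend scalars to $\mathbb Q(v)$ and decompose $\Lambda^{\otimes n}$ into simple modules for the $a$th copy of $U_q(\mathfrak{sl}_2)$. In a nontrivial summand, the zero weight space lies in the image of $E_a$. Thus $\varphi$ kills every nontrivial summand, and hence the images of all divided powers. ∎

Order $P$ totally by declaring $I\prec J$ when $\max(I\triangle J)\in J$. This refines $\le$. Order $P^r$ lexicographically, comparing $I_r$ first, then $I_{r-1}$, and so on. The *leading tuple* of $\varphi\ne0$ is the greatest $\mathbf I$ with $\varphi[\mathbf I]\ne0$.

**Lemma 4.** *The leading tuple of a nonzero invariant, with values in any $A$-module, is standard.*

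*Proof.* We first show that, on the weight $-1$ space of a tensor power of the two-dimensional module,
$$\sum_{p\ge0}(-1)^pF^{(p)}E^{(p)}=0.\tag{7}$$
It suffices to check this over $\mathbb Q(v)$, on the simple module of highest weight $2j-1$, $j\ge1$. There $F^{(p)}E^{(p)}$ acts on the weight $-1$ space by the product of quantum binomial coefficients ${j\brack p}{j-1+p\brack j-1}$. As a function of $p$, the second factor is a $\mathbb Q(v)$-linear combination of the $q^{pt}$ with $t\in\{1-j,3-j,\dots,j-1\}$. Each such $q^t$ is a root of
$$\sum_p(-1)^p{j\brack p}\zeta^p=\prod_{s=0}^{j-1}(1-q^{j-1-2s}\zeta).$$
This proves (7).

Now suppose that the leading tuple of $\varphi$ has $I_a\not\le I_{a+1}$. Its word in the $a$-block then factors as $ww'$, with $w$ of weight $-1$. Put $\psi(y)=\varphi(y\otimes w')$.

The difference $F^{(p)}(y\otimes w')-F^{(p)}y\otimes w'$ involves only words whose suffix comes from $w'$ by changing at least one 1 to a 2. Such words of weight zero are greater than the leading word, so $\varphi$ kills the difference. Hence $\psi\circ F^{(p)}=0$ for all $p\ge1$. By (7), $\varphi(ww')=\psi(w)=0$, a contradiction. ∎

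Identify $\varphi\in V_R$ with $\sum_{\mathbf I}\varphi[\mathbf I]\,\varepsilon_{I_1}\otimes\dots\otimes\varepsilon_{I_r}\in(R^P)^{\otimes r}$. Let $U_q(\mathfrak{gl}_n)$ act on the vectors $\varepsilon_I$, $I\subseteq[n]$, by the same rules as on $\Lambda$. Call its generators $E'_i,F'_i,K'_i$, and on tensor products use
$$E'\mapsto E'\otimes1+K'\otimes E',\qquad F'\mapsto F'\otimes K'^{-1}+1\otimes F'.$$
The weight of $\varepsilon_{I_1}\otimes\dots\otimes\varepsilon_{I_r}$ is the vector $\nu\in[0,r]^n$ with $\nu_j=\#\{a:j\in I_a\}$. Put $\eta=\varepsilon_{[k]}^{\otimes r}$. The vectors $u_T$ below are monomials of the type used in [LT].

**Lemma 5.** *The module $V_A$ contains $\eta$ and is stable under the divided powers of the $E'_i$ and $F'_i$. For each standard $T$ there is $u_T\in V_A$ such that:*

- *$u_T$ is a unit times a product of divided powers of the $F'_i$ applied to $\eta$;*
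- *its leading tuple is $T$, and $u_T[T]=1$;*
- *$u_T[\mathbf I]=0$ unless $I_a\le T_r$ for all $a$.*

*Proof.* Define
$$\delta(\varepsilon_I)=\sum_{j\in I}(-q)^{\#\{i\in I:i>j\}}\varepsilon_{I\setminus j}\otimes\varepsilon_j,\qquad \mu(\varepsilon_j\otimes\varepsilon_I)=(-q)^{\#\{i\in I:i<j\}}\varepsilon_{I\cup j},$$
where the last expression is $0$ if $j\in I$. By (6), $V_A$ is the common kernel of the maps $(1\otimes\mu)(\delta\otimes1)$ applied in adjacent slots. It clearly contains $\eta$.

Both $\delta$ and $\mu$ commute with $E'_i,F'_i,K'_i$. This is immediate for the terms with $j\notin\{i,i+1\}$. For the other terms, the elements outside $\{i,i+1\}$ contribute a common scalar, so we may take $n=2$. There only two facts need checking:

- $E'$ and $F'$ kill $\delta(\varepsilon_{12})=\varepsilon_1\otimes\varepsilon_2-q\,\varepsilon_2\otimes\varepsilon_1$.
- $\mu$ kills $E'(\varepsilon_2\otimes\varepsilon_2)=F'(\varepsilon_1\otimes\varepsilon_1)=\varepsilon_1\otimes\varepsilon_2+q^{-1}\varepsilon_2\otimes\varepsilon_1$.

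Both follow directly from the formulas. Since all modules are torsion-free, the maps also commute with divided powers. This proves stability.

Let $t_{a,i}$ be the $i$th smallest element of $T_a$. For $1\le i\le k$ and $i\le j<n$, put $m_{ij}=\#\{a:t_{a,i}>j\}$. Apply the operators $F_j'^{(m_{ij})}$ to $\eta$, taking $i$ in decreasing order and, for each $i$, taking $j$ in increasing order.

The operator $F_j'^{(m)}$ applies $F'_j$ to $m$ distinct tensor factors in all possible ways, each with a power of $q$ as coefficient. So each factor undergoes a subsequence of the sequence $(F'_j)_{m_{ij}>0}$. Since $m_{ij}>0$ exactly when $j<t_{r,i}$, the whole sequence takes $\varepsilon_{[k]}$ to $\varepsilon_{T_r}$. Each $F'_j$ raises $|I\cap(j,n]|$ by one and fixes the other such numbers. A proper subsequence therefore gives $0$ or some $\varepsilon_I$ with $I<T_r$. This proves the third property.

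The terms with $I_r=T_r$ are those in which the last factor undergoes the whole sequence. The exponents left for the other factors are then those of $(T_1,\dots,T_{r-1})$. By induction on $r$, the tuple $T$ arises exactly once, and all other tuples are smaller. Divide by its coefficient, a power of $q$. ∎

**Proof of Theorem A, parts 1 and 2.** By Lemmas 4 and 5, subtracting leading terms writes every $Q$-valued invariant uniquely as $\sum_Th_Tu_T$ with $h_T\in Q$. In particular $V_R=R\otimes V_A$ has basis $(u_T)$.

By (F2) and Lemma 3, the elements $D_{\mathbf I}$ are the coefficients of an invariant with values in $\mathcal O_{A,r}$. So there are $h_T\in\mathcal O_{A,r}$ with
$$D_{\mathbf I}=\sum_Tu_T[\mathbf I]\,h_T\qquad\text{for all }\mathbf I\in P^r.$$
The $h_T$ span $\mathcal O_{A,r}$ and are unitriangularly related to the standard monomials. The standard monomials are independent over $A$: divide a relation by the largest possible power of $v-1$, put $v=1$, and apply (F1). Hence both families are bases. By (F2), this also shows that for a field $R$, the algebra $\mathcal O_R$ is the usual quantum Grassmannian.

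Declaring $(u_T)$ and $(h_T)$ dual gives a perfect pairing with $\langle\varphi,D_{\mathbf I}\rangle=\varphi[\mathbf I]$. With Proposition 2, this proves part 1.

Define a linear map $\beta_G$ by (2), with $\beta_G(1)=1$. By (4) it sends $D_{\mathbf I}$ to $\Delta_{I_1}\cdots\Delta_{I_r}$, so it is multiplicative. Finally, $\mathcal A\otimes V_R$ is the module of $\mathcal A$-valued invariants, and the coefficients of $\mathrm{Web}_r(N)$ are the products $\Delta_{I_1}(N)\cdots\Delta_{I_r}(N)$. So the boundary measurements determine $\mathrm{Web}_r(N)$. ∎

## 4. One basis for all positroids and all rings

A *Schubert set* is the image of a down-set of $P$ under a cyclic rotation of $[n]$. An *admissible set* is an intersection of Schubert sets.

For a cyclic interval $X$, call $\{I:|I\cap X|\le c\}$ a *rank set*. It is a Schubert set, as one sees by rotating $X$ to a terminal interval. By (F3a), positroids are admissible.

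**Lemma 6.**

1. *If $S$ is a down-set, then $V_R(S)$ has basis $\{u_T:T_r\in S\}$.*
2. *There is an automorphism $\rho$ of $V_R$, defined over $A$, that rotates the indices $\mathbf I$ by one step and multiplies the coefficients by units. Hence, for every Schubert set $S$, the module $V_A(S)$ is free and $V_R(S)=R\otimes V_A(S)$.*
3. *Let $S$ be admissible and $\varphi\in V_R$. If $\varphi[\mathbf I]=0$ whenever $I_r\notin S$, then $\varphi\in V_R(S)$.*

Part 3 shows that our $V_{\mathbb C}(M)$ is the space defined by partial evaluation in [FLL, §7].

*Proof.* Let $S$ be a down-set. By Lemma 5, $u_T\in V_R(S)$ when $T_r\in S$. If $\varphi\neq0$ satisfies the hypothesis of part 3, its leading tuple $T$ is standard and has $T_r\in S$. Subtract $\varphi[T]u_T$ and repeat. This proves part 1, and part 3 for down-sets.

Define $gz_C=q^{-2\sum_{a\in C}a}z_C$. Then $K_a^{-1}g$ commutes with $E_a$. For $\varphi$ supported on $P^r$, put
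$$(\rho\varphi)(z\otimes y)=\varphi(y\otimes gz)\qquad(z\in\Lambda,\ y\in\Lambda^{\otimes(n-1)}).$$
Since $\varphi\circ K_a=\varphi$, we get
$$(\rho\varphi)\bigl(E_a(z\otimes y)\bigr)=\varphi(K_ay\otimes gE_az)+\varphi(E_ay\otimes gz)=\varphi\bigl(E_a(y\otimes K_a^{-1}gz)\bigr).$$
By Lemma 3, $\rho$ is an automorphism of $V_A$, and hence of $V_R$. This proves part 2. Part 3 now passes to Schubert sets by rotation, and then to their intersections. ∎

In what follows, $\mathbb C$ is an $A$-algebra with $v=1$. We write $p$ also for a Plücker vector of a point $p$. Then $p^{\otimes r}\in V_{\mathbb C}$ and $\langle p^{\otimes r},f\rangle=f(p)$.

**Lemma 7.** *For admissible $S$, the space $V_{\mathbb C}(S)$ is spanned by the $p^{\otimes r}$ with $M(p)\subseteq S$. Moreover $V_{\mathbb C}(S)=\sum_{M\subseteq S}V_{\mathbb C}(M)$, where $M$ runs over positroids.*

*Proof.* We may assume $S\ne\emptyset$. The ideal $\mathcal J_S$ is a sum of ideals of Schubert sets. By (F1) and (F4), it is radical at $v=1$ over every $\overline{\mathbb F}_\ell$.

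It is therefore radical over $\mathbb Q$. Otherwise some homogeneous $f$ with integer coefficients would satisfy $f\notin\mathcal J_S$ and $f^m\in\mathcal J_S$ over $\mathbb Q$, and both conditions would persist modulo almost all primes. Since $\mathbb Q$ is perfect, $\mathcal J_S$ is radical over $\mathbb C$. By definition $V_{\mathbb C}(S)$ is the annihilator of $(\mathcal J_S)_r$, so the Nullstellensatz gives the first claim.

For the second claim, it suffices by (F3a) to show that $M(p)\subseteq S$ implies $\mathrm{env}(p)\subseteq S$. We may assume that $S$ is a Schubert set, and after rotation that it is a down-set. The matroid $M(p)$ has a greatest element $J$ for $\le$, found by the greedy algorithm. Every $I\in\mathrm{env}(p)$ satisfies $I\le J$, so $I\in S$. ∎

By Lemma 5, $V_{\mathbb Q(v)}$ is the simple $U_q(\mathfrak{gl}_n)$-module generated by $\eta$, and $V_A$ is the lattice in (F5). Let $B$ be its canonical basis. For positroids over $\mathbb C$ at $v=1$, the next statement is due to Lam [Lam].

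**Proposition 8.** *For every admissible $S$ there is a subset $B(S)\subseteq B$ that is a basis of $V_R(S)$ for every $R$.*

*Proof.* We first treat rank sets. A cyclic interval is an ordinary interval or the complement of one. So, apart from $\emptyset$ and $P$, a rank set has one of the forms
$$Z=\{I:|I\cap X|\le c\}\qquad\text{or}\qquad Z=\{I:|I\cap X|\ge c\},$$
where $X$ is an ordinary interval and $0\le c\le|X|$.

Let $X_c$ consist of the first $c$ elements of $X$. In the first case, call a weight $\nu\in[0,r]^n$ *special* if it vanishes on $X\setminus X_c$. In the second case, call it special if it equals $r$ on $X_c$. In both cases, a vector in $V_R$ of special weight lies in $V_R(Z)$.

Consider the Levi subalgebra with the generators $E'_i,F'_i$ for $i,i+1\in X$. It preserves $V_{\mathbb Q(v)}(Z)$. Adding its positive roots to a weight fixes the sum of the entries over $X$ and does not decrease the sum over $X_c$. So the special weights are upward closed within $[0,r]^n$.

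Let $Y\subseteq V_{\mathbb Q(v)}$ be the sum of the Levi-isotypic components with special highest weight. Then $Y\subseteq V_{\mathbb Q(v)}(Z)$, and by (F5), $Y$ is spanned by a subset of $B$. Define $Y_{\mathbb C}\subseteq V_{\mathbb C}$ in the same way. The two ambient modules have the same character, as do corresponding simple Levi modules. Hence $\dim Y=\dim Y_{\mathbb C}$. By upward closure, $Y_{\mathbb C}$ contains every vector of $V_{\mathbb C}$ of special weight.

We claim that $V_{\mathbb C}(Z)\subseteq Y_{\mathbb C}$. Let $M(p)\subseteq Z$.

- In the first case, the columns of $p$ indexed by $X$ have rank at most $c$. An element of $\mathrm{GL}(\mathbb C^X)$ moves $p$ to a point $p'$ whose columns in $X\setminus X_c$ vanish.
- In the second case, the other columns have rank at most $k-c$, so $p$ meets $\mathbb C^X$ in dimension at least $c$. An element of $\mathrm{GL}(\mathbb C^X)$ moves $p$ to a subspace $p'$ containing $\mathbb C^{X_c}$.

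In both cases all weights occurring in $p'^{\otimes r}$ are special. Thus $p'^{\otimes r}$, and hence $p^{\otimes r}$, lies in $Y_{\mathbb C}$. Lemma 7 gives the claim.

By Lemma 6(2),
$$\dim V_{\mathbb Q(v)}(Z)=\dim V_{\mathbb C}(Z)\le\dim Y_{\mathbb C}=\dim Y.$$
So $V_{\mathbb Q(v)}(Z)=Y$. Therefore $V_A(Z)=V_A\cap Y$ has basis $B\cap Y$. By Lemma 6(2) again, this is a basis of every $V_R(Z)$.

The property in the proposition is preserved by intersections, because $V_R(S\cap S')=V_R(S)\cap V_R(S')$. Every rotation of a principal down-set $\{I:I\le J\}$ is an intersection of rank sets, so it has the property. By Lemma 6(1) and (2), the module of any Schubert set is a sum of modules of such rotated principal down-sets. The property therefore holds for Schubert sets, and then for admissible sets. ∎

**Corollary 9.** *Let $S$ be admissible and $R$ arbitrary.*

1. *$V_R(S)=\sum_{M\subseteq S}V_R(M)$, where $M$ runs over positroids.*
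2. *$\mathcal J_S=\sum_{I\notin S}\mathcal O_RD_I$, and the pairing identifies $(\mathcal O_R/\mathcal J_S)_r$ with $V_R(S)^*$.*

*Proof.* Lemma 7 gives $B(S)=\bigcup_{M\subseteq S}B(M)$. This identity does not involve $R$, so part 1 follows.

For part 2, consider the maps
$$\mathcal O_{A,r}\Big/\sum_{I\notin S}\mathcal O_{A,r-1}D_I\longrightarrow(\mathcal O_A/\mathcal J_S)_r\longrightarrow V_A(S)^*.$$
By Proposition 8, both are surjective and commute with base change. Over a field, Lemma 6(3) says that the dual of the first space is the module of $S$. So the composite is an isomorphism modulo every maximal ideal of $A$. It splits because its target is free. Its kernel is thus finitely generated and vanishes modulo every maximal ideal, so it is zero by Nakayama's lemma. Both maps are isomorphisms over $A$, and hence over $R$. ∎

## 5. The webs of a single graph

The next lemma is in the spirit of [PSW].

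**Lemma 10.** *For every positroid $M'\subseteq M(G)$, deleting suitable edges of $G$ gives a graph $G'$ with $M(G')=M'$.*

*Proof.* By (F3), choose positive edge weightings whose boundary measurements converge to a point in the cell of $M'$. Normalize the matching weights to probability distributions, and pass to a subsequence converging to a distribution $\theta$. If $\pi_1,\dots,\pi_s$ are the matchings with $\theta>0$, then $\{\partial\pi_a\}=M'$. Let $G'$ retain exactly their edges.

Let $\pi'_1$ be any matching of $G'$. Then $\sum_a\pi_a-\pi'_1$ is an $(s-1)$-web, so it is a sum of matchings $\pi'_2,\dots,\pi'_s$. The identity $\prod_a\theta(\pi'_a)=\prod_a\theta(\pi_a)$ holds for every distribution coming from edge weights, and hence in the limit. So $\theta(\pi'_1)>0$ and $\partial\pi'_1\in M'$. ∎

**Proof of Theorem A, part 3.** Proposition 8 and Corollary 9 give freeness, the rank statement and the perfect pairing. By definition, $\mathcal J_M\subseteq\ker\beta_G$, and every web of $G$ lies in $V_R(M)$. It remains to prove the reverse inclusion and the spanning statement.

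First let $R$ be a field. We prove $\ker\beta_G=\mathcal J_M$ for all graphs by induction on $|M|$, and then on the degree. This follows the pattern of principal radical systems [HE]. Degree zero is clear.

Let $f\in\ker\beta_G$ be homogeneous of degree $r\ge1$. Choose $J\in M$ maximal for $\le$. Then
$$S=M\setminus\{J\}=M\cap\{I:I\not\ge J\}$$
is admissible.

For a positroid $M'\subseteq S$, take $G'$ as in Lemma 10. Every web of $G'$ is a web of $G$ with the same invariant. By (2), $f\in\ker\beta_{G'}$, which equals $\mathcal J_{M'}$ by induction. So $f$ annihilates $V_R(M')$.

By Corollary 9(1), $f$ annihilates $V_R(S)$. By Corollary 9(2),
$$f=f_0+f_1D_J,\qquad f_0\in\mathcal J_M,\quad f_1\in\mathcal O_{R,r-1}.$$
Then $\beta_G(f_1)\Delta_J=0$. Since $\mathcal T_R(G)$ is a domain and $\Delta_J\ne0$, we get $f_1\in\ker\beta_G$. Induction on the degree gives $f_1\in\mathcal J_M$, so $f\in\mathcal J_M$.

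By (2), the annihilator of the span of the $r$-webs of $G$ is $(\ker\beta_G)_r=(\mathcal J_M)_r$. So these webs span $V_R(M)$ over every field.

Now consider the map $\bigoplus_WA\to V_A(M)$ that sends each $r$-web to its invariant. By Proposition 8 and the field case, its cokernel vanishes modulo every maximal ideal of $A$. The map is therefore surjective, and it stays surjective over any $R$. By (2), its transpose is the map $(\mathcal O_R/\mathcal J_M)_r\to\mathcal T_R(G)_r$ induced by $\beta_G$. This transpose is injective, so $\ker\beta_G=\mathcal J_M$ over $R$. ∎

**Proof of Theorem B.** All assertions except the last can be checked after adjoining $\sqrt q$ to $\mathbb K$. Choose $G$ with $M(G)=M$. By Theorem A, $\mathcal O/\mathcal J_M$ embeds in the domain $\mathcal T(G)$, so $\mathcal J_M$ is completely prime. Its Hilbert function can be computed over $\mathbb C$ at $v=1$, where $\ker\beta_G$ is the ideal of the positroid variety.

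The ring $\mathcal T_A(G)$ has an anti-automorphism that fixes every $x^W$ and inverts $v$. For a graph with $M(G)=P$, it restricts to an anti-automorphism of $\mathcal O_A$ fixing every $D_I$. Corollary 9(2) then gives, for admissible $S$,
$$\mathcal J_S=\sum_{I\notin S}\mathcal OD_I=\sum_{I\notin S}D_I\mathcal O$$
over $A$, and hence over any $R$. So $D_I$ is normal modulo $\mathcal J_S$ whenever $S$ and $S\setminus\{I\}$ are both admissible.

Each Schubert set is reached from $P$ by deleting one element at a time through Schubert sets. Doing this successively for Schubert sets with intersection $M$ gives a chain of admissible sets from $P$ to $M$. The deleted elements index the required polynormal sequence.

Finally, suppose that $q$ is not a root of unity. By [LLR], the invariant primes other than the irrelevant ideal are in bijection with the Le-diagrams in the $k\times(n-k)$ rectangle. By [Pos], these are in bijection with positroids. The $\mathcal J_M$ are invariant primes, and their degree-one parts distinguish them from each other and from the irrelevant ideal. So they exhaust this finite set. ∎

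## 6. A web that changes sign

**Proof of Theorem C.** Take $v=1$ and $n=2r$, with all boundary multiplicities equal to one. Invariants are then multilinear functions of $y_1,\dots,y_{2r}\in\mathbb C^r$. Let $s_i$ exchange $y_i$ and $y_{i+1}$.

Given a web $W$, form a planar web $H_iW$ as follows. Merge the boundary vertices $i$ and $i+1$ into an interior black vertex. Join it by an edge of multiplicity $r-2$ to a new white vertex. Join the white vertex to new boundary vertices $i$ and $i+1$ by edges of multiplicity one.

Regard a term of (1) as a colouring in which $\pi_a$ has colour $a$. In a colouring of $H_iW$, the two new boundary edges have distinct colours, and the two old ones have the same two colours in either order. Exchanging distinct adjacent colours reverses $\operatorname{sgn}$. So the invariant of $H_iW$ is $(1-s_i)\mathbf W$; on equal colours both sides vanish.

Write
$$[ij\,|\,l]=\det(y_1,\dots,y_{r-2},y_i,y_j)\,\det(y_l,y_{r+2},\dots,y_{2r}),$$
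and put
$$a=[r,r+1\,|\,r-1],\qquad b=[r-1,r+1\,|\,r],\qquad c=[r-1,r\,|\,r+1].$$
Then $s_{r-1}$ exchanges $a$ and $b$ and negates $c$, while $s_r$ exchanges $b$ and $c$ and negates $a$.

Let $W_0$ consist of two white vertices, one joined to $1,\dots,r$ and the other to $r+1,\dots,2r$. Its invariant is $(-1)^{\binom r2}c$. For $W=H_rH_{r-1}H_rW_0$ we get
$$(-1)^{\binom r2}\mathbf W=(1-s_r)(1-s_{r-1})(c-b)=(1-s_r)(a-b+2c)=2a-3b+3c.$$

Evaluate at $y_j=(1,t_j,\dots,t_j^{r-1})$, where $t_1\le\dots\le t_{2r}$ with exactly one equality.

- If $t_{r-2}=t_{r-1}$, then $b=c=0<a$, and the value is $2a>0$.
- If $t_{r-1}=t_r$, then $c=0$ and $a=b>0$, and the value is $-a<0$.

Small perturbations make the $t_j$ strictly increasing and preserve both signs. All maximal minors are then positive Vandermonde determinants. ∎

For $r=3$ this web has square faces. The example therefore does not decide whether non-elliptic basis webs have constant sign.
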